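\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,mathtools,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=170mm,lines=45]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\R^N}
\newcommand{\intRN}{\int_{\R^N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Normalized solutions of every large mass for NLS equations:\\ a Weyl law and the mass critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem
\[
-\Delta u+\mu u=g(u)\quad\text{in }\RN,\qquad \frac12\intRN u^2\,dx=m,
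\]
where $N\ge2$ and $g$ is odd, continuous and of Berestycki--Lions type. For mass critical $g$, the known existence results concern one mass or a bounded interval of masses. We prove that there are at least $c\,m^{1/N}$ radial solutions for \emph{every} large $m$, unless an explicit function $A(\mu)$, computed from $g$ by quadratures, is affine. The theorem makes no distinction between the mass subcritical, critical and supercritical regimes, and it needs no Liouville assumption. The pure power $|s|^{4/N}s$ is exceptional, but a generic perturbation of it is not. The main tool is a characterization of radial solutions with $k$ nodes as global minimizers. It also yields a Weyl law: their least action is $(A(\mu)+o(1))k^N$.
\end{abstract}

\noindent\textbf{MSC2020:} 35J20, 35J91, 35Q55, 35B33, 35P30, 34C29.

\noindent\textbf{Key words:} nonlinear Schr\"odinger equations, normalized solutions, $L^2$-critical exponent, nodal solutions, Pohozaev constraint, Weyl law.

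\tableofcontents

\section{Introduction}

The subject of this paper is the set of masses $m>0$ for which the problem
\begin{equation}\label{eq_main}
\begin{dcases}
-\Delta u+\mu u=g(u)&\text{in }\RN,\\
\frac12\intRN u^2\,dx=m
\end{dcases}
\end{equation}
has a solution $(\mu,u)\in\R\times H^1(\RN)$. Throughout, $N\ge2$, $G(s)\coloneqq\int_0^sg(t)\,dt$ and $p\coloneqq1+\frac4N$. As usual $2^*=\frac{2N}{N-2}$, with $2^*=\infty$ if $N=2$.

When $g$ is mass subcritical \cite{Shi,HT,JL} or mass supercritical \cite{Je,BV}, solutions are known for all large masses, under assumptions tailored to each regime. Much less is known in the mass critical case
\begin{equation}\label{eq_C}
\ell_0\coloneqq\lim_{s\to0^+}\frac{g(s)}{s^p}\in(0,\infty),\qquad
\ell_\infty\coloneqq\lim_{s\to\infty}\frac{g(s)}{s^p}\in(0,\infty).
\end{equation}
For $g(s)=|s|^{p-1}s$ all positive solutions have the same mass $m_1$, and the masses of all radial solutions form a null set (Remark~\ref{rem_sharp}). For $\ell_0\ne\ell_\infty$, Schino \cite{Sch} and Jeanjean, Zhang and Zhong \cite{JZZ} found positive solutions, under further hypotheses, for $m$ between $\ell_0^{-N/2}m_1$ and $\ell_\infty^{-N/2}m_1$. The case $\ell_0=\ell_\infty=1$ was studied by Cingolani, Gallo, Ikoma and Tanaka \cite{CGIT24,CGIT25}. They write $g(s)=|s|^{p-1}s+h(s)$, $H(s)=\int_0^sh(t)\,dt$, and assume
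\begin{equation}\label{eq_Calpha}
\lim_{s\to0^+}\frac{h(s)}{s^p}=0,\qquad\lim_{s\to\infty}\frac{h(s)}s=\alpha\in\R.
\end{equation}

\begin{Theorem}[{\cite[Theorem 1.1]{CGIT24}}]
Let $g$ be continuous and satisfy \eqref{eq_Calpha} with $\alpha=0$. Suppose that $-\Delta u=g(u)$ has no nontrivial radial solution $u\ge0$ with $u\in L^{p+1}(\RN)$ and $\nabla u\in L^2(\RN)$. Then \eqref{eq_main} has a positive solution for $m=m_1$.
\end{Theorem}

The paper \cite{CGIT25} analyses minimizers, examples and perturbations at the same mass $m_1$. To our knowledge, all previous existence results for a general $g$ satisfying \eqref{eq_C} are confined to a bounded set of masses. For positive solutions this cannot be avoided in general \cite{JZZ}. We show that the picture changes completely when nodal solutions are allowed.

We use the following assumptions.
\begin{enumerate}[label={\rm(A\arabic*)}]
\item\label{A1} $g\in C(\R)$ is odd.
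\item\label{A2} $g(s)=o(s)$ as $s\to0$.
\item\label{A3} There are $q\in(1,2^*-1)$ and $C>0$ such that $g(s)\le C(s+s^q)$ for $s\ge0$.
\item\label{A4} $G$ is positive somewhere, that is, $\mu_*\coloneqq\sup_{s>0}2G(s)/s^2\in(0,\infty]$.
\end{enumerate}
In one subsection we need a stronger form of \ref{A3}.
\begin{enumerate}[label={\rm(A3*)}]
\item\label{A3s} There are $q\in(1,2^*-1)$ and $C>0$ such that $sg(s)\le(q+1)G(s)^++Cs^2$ for $s\ge0$.
\end{enumerate}
In view of \ref{A2}, this is a condition at infinity only. All these assumptions follow from \ref{A1} and \eqref{eq_C}.

For $\mu\in(0,\mu_*)$ and $E>0$ we set
\[
F_\mu(s)\coloneqq G(s)-\frac\mu2s^2,\qquad
\zeta_\mu(E)\coloneqq\inf\{s>0\mid F_\mu(s)\ge E\},\qquad
J(E,\mu)\coloneqq2\int_0^{\zeta_\mu(E)}\sqrt{2(E-F_\mu(s))}\,ds.
\]
Thus $J$ is the action of half an oscillation of energy $E$ in the potential $F_\mu$, and $J=\infty$ if $E>\sup F_\mu$. With $\nu\coloneqq\frac N{N-1}$ and $\sigma\coloneqq|S^{N-1}|$, we define
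\begin{equation}\label{eq_A}
W(\mu)\coloneqq\int_0^\infty J(E,\mu)^{-\nu}\,dE\in(0,\infty),\qquad
A(\mu)\coloneqq\frac\sigma N\left(\frac{N-1}{W(\mu)}\right)^{N-1}.
\end{equation}
A \emph{$k$-node solution} at frequency $\mu$ is a radial solution $u\in C^2(\RN)\cap H^1(\RN)$ of $-\Delta u+\mu u=g(u)$ with $u(0)>0$ and exactly $k$ zeros in $r=|x|\in(0,\infty)$.

Our first goal is an existence theorem which does not refer to the exponent $p$.

\begin{Theorem}\label{thm_large}
Assume \ref{A1}, \ref{A2}, \ref{A3s} and \ref{A4}. If $A$ is not affine on $(0,\mu_*)$, then the following holds.
\begin{enumerate}[label={\rm(LM)}]
\item\label{LM} There are $0<\kappa_1<\kappa_2$ and $k_0$ such that, for all $k\ge k_0$ and all $m\in[\kappa_1k^N,\kappa_2k^N]$, problem \eqref{eq_main} has a $k$-node solution with $\mu>0$.
\end{enumerate}
In particular, there is $c>0$ such that \eqref{eq_main} has at least $c\,m^{1/N}$ radial solutions for every sufficiently large $m$.
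\end{Theorem}

The hypothesis on $A$ is automatic if $G$ is mass subcritical or mass supercritical at infinity (Remark~\ref{rem_noncritical}). Our second goal is to verify it in the critical case. Let $A_0\mu$ be the function \eqref{eq_A} for $g(s)=|s|^{p-1}s$; it is linear by scaling. As in \cite{CGIT25}, let $X$ be the space of even $H\in C^1(\R)$ with $H(0)=0$ such that $h=H'$ satisfies \eqref{eq_Calpha} with $\alpha=0$. Its norm is $\sup_{0<s\le1}|h(s)|/s^p+\sup_{s\ge1}|h(s)|/s$.

\begin{Theorem}\label{thm_critical}
Assume \ref{A1} and \eqref{eq_C}. Then \ref{LM} holds, unless $\ell_0=\ell_\infty$ and $A(\mu)=\ell_0^{-N/2}A_0\mu$ for all $\mu>0$. In particular, \eqref{eq_main} is solvable for every large mass in each of the following cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\ell_0\ne\ell_\infty$;
\item $\ell_0=\ell_\infty=1$, and $H\not\equiv0$ does not change sign;
\item \eqref{eq_Calpha} holds with $\alpha\ne0$;
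\item $g(s)=|s|^{p-1}s+\eps h(s)$, where $h\not\equiv0$ is any odd continuous function satisfying \eqref{eq_Calpha}, and $0<|\eps|<\eps_0(h)$;
\item $H$ belongs to a certain open and dense subset of $X$.
\end{enumerate}
\end{Theorem}

No assumption is made on the equation $-\Delta u=g(u)$. Case (ii) contains the nonlinearities of \cite[Proposition 3.1]{CGIT25}. Case (iii) contains nonlinearities for which there is no solution at all of mass $m_1$, see \cite[Theorem 1.7 and Remark 1.8]{CGIT24}.

\begin{Remark}\label{rem_sharp}
We comment on the exceptional case.
\begin{enumerate}[label={\rm(\roman*)}]
\item The hypothesis on $A$ cannot be dropped. For $g(s)=|s|^{p-1}s$, the Pohozaev and Nehari identities give $\mu>0$, and after rescaling to $\mu=1$ they show that the mass equals the action. On radial functions the action is of class $C^2$, and its Hessian at a critical point is a Fredholm operator with kernel of dimension at most one. By Lyapunov--Schmidt reduction and Sard's theorem, the masses of radial solutions form a null set.
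\item We do not know whether the multiples of $|s|^{p-1}s$ are the only nonlinearities for which $A$ is affine.
\end{enumerate}
\end{Remark}

The last main result explains the function $A$. Let
\[
\Psi_\mu(u)\coloneqq\intRN\frac12|\nabla u|^2-F_\mu(u)\,dx,\qquad
a_k(\mu)\coloneqq\inf\{\Psi_\mu(u)\mid u\text{ is a $k$-node solution at frequency }\mu\}.
\]

\begin{Theorem}\label{thm_weyl}
Assume \ref{A1}--\ref{A4}, and let $\mu\in(0,\mu_*)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For every $k\ge0$, $a_k(\mu)$ is attained, and it equals the minimum in problem \eqref{eq_ck} below.
\item The function $a_k$ is continuous, and there is a $k$-node solution $u$ with $\Psi_\mu(u)=a_k(\mu)$ such that
\[
a_k(\mu+\eps)\le a_k(\mu)+\frac\eps2\norm u_2^2+o(|\eps|)\quad\text{as }\eps\to0.
\]
\item {\rm(Weyl law)} $\displaystyle\lim_{k\to\infty}k^{-N}a_k(\mu)=A(\mu)$.
\end{enumerate}
\end{Theorem}

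For $k=0$, problem \eqref{eq_ck} is the classical minimization under the Pohozaev constraint \cite{BL,BGK,JT}. For $k\ge1$, Nehari's method \cite{Ne,BW} cuts a solution at its zeros, and it needs the monotonicity of $g(s)/s$. We cut at the \emph{extrema} instead, extend each monotone piece by constants, and impose on it its own Pohozaev constraint. We then minimize over the pieces and the extremal values, with no condition on the relative position of the pieces. The key fact is that the pieces of a minimizer fit together by themselves.

\begin{Remark}
Several ingredients have antecedents. Radial solutions of unbounded action go back to \cite{BL,BGK}. Solutions with a prescribed number of nodes were obtained by shooting in \cite{JK,MTW}, and the order of growth of their norms was estimated for superlinear equations in \cite{Ka}. Lemma~\ref{lem_thin} is a form of Coleman's thin-wall approximation \cite{Co}. The idea of prescribing the mass by minimizing a Legendre-type expression in $\mu$ appears in \cite{HT,DST,DDGS,CGIT25}. In Subsection~\ref{sub_super} we use the Pohozaev estimate of \cite{CK}, the shooting scheme of \cite{MTW}, and the adiabatic invariance of $J$, which was applied to radial Schr\"odinger equations in \cite{FM}. For normalized solutions of arbitrary mass in a ball, see \cite{So}.
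\end{Remark}

Section~\ref{sec_prelim} collects elementary facts. In Section~\ref{sec_min} we solve the minimization problem, and in Section~\ref{sec_weyl} we deduce the Weyl law. Theorem~\ref{thm_large} is proved in Section~\ref{sec_large}, and Theorem~\ref{thm_critical} in Section~\ref{sec_critical}. Conditions \ref{A1}--\ref{A4} are always in force.

\section{Preliminaries}\label{sec_prelim}

We write $f\coloneqq F_\mu'$ and omit $\mu$ when it is fixed. Radial functions are identified with functions of $r=|x|$. Positive constants $c,C$ may change from line to line, and they are uniform for $\mu$ in a compact subset of $(0,\mu_*)$. With the same uniformity we fix $\delta>0$ such that
\begin{equation}\label{eq_delta}
f(s)\le-\frac\mu2s\quad\text{for }0\le s\le\delta.
\end{equation}
By \ref{A3} and \eqref{eq_delta}, $F(s)\le C|s|^{q+1}$ for all $s$.

\medskip\noindent\textbf{I. Records and the function $W$.}

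We call $s>0$ a \emph{record} if $F(t)<F(s)$ for all $t\in[0,s)$. A record satisfies $s>\delta$, $F(s)>0$ and $f(s)\ge0$. The records are exactly the finite values of $\zeta(E)$, $E>0$. If $s$ is a record, then $\zeta(E)\uparrow s$ as $E\uparrow F(s)$. We put $\zeta(0)\coloneqq0$.

The function $J$ is non-decreasing in $E$ and in $\mu$. From \eqref{eq_delta} and the upper bound on $F$ we get
\begin{equation}\label{eq_Jlow}
J(E)\ge c(1+E)^\gamma,\qquad\gamma\coloneqq\frac12+\frac1{q+1}.
\end{equation}
The condition $q+1<2^*$ means $\gamma\nu>1$, so $W<\infty$. Also $W>0$, because $\sup F>0$. The function $A$ is non-decreasing, and
\begin{equation}\label{eq_Ablow}
A(\mu)\to\infty\quad\text{as }\mu\uparrow\mu_*,\quad\text{if }\mu_*<\infty.
\end{equation}
Indeed, $F_\mu(s)\le\frac12(\mu_*-\mu)s^2$ gives $J(E,\mu)\uparrow\infty$ for each $E>0$.

\medskip\noindent\textbf{II. The shape of nodal solutions.}

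For a function $u$ of $r$ let $E_u\coloneqq\frac12u'^2+F(u)$. Radial solutions satisfy
\begin{equation}\label{eq_energy}
E_u'=-\frac{N-1}ru'^2.
\end{equation}
For every constant $e$, this identity implies
\begin{equation}\label{eq_poho}
\big(r^N(E_u-e)\big)'=r^{N-1}\Big(N(F(u)-e)-\frac{N-2}2u'^2\Big).
\end{equation}
In particular $\Psi_\mu(u)=\frac1N\norm{\nabla u}_2^2$ for a $k$-node solution. Since $|f(s)|\le C|s|$ near $0$, the zeros of a nontrivial radial solution are simple.

\begin{Lemma}\label{lem_shape}
Let $u$ be a $k$-node solution. There are $0=r_0<r_1<\dots<r_k<r_{k+1}=\infty$ such that, for $0\le j\le k$, $u'(r_j)=0$ and $(-1)^ju$ is non-increasing on $[r_j,r_{j+1})$. The numbers $s_j\coloneqq(-1)^ju(r_j)$ are records, and $s_0>\dots>s_k$.
\end{Lemma}

\begin{proof}
Both $u$ and $E_u$ tend to $0$ at infinity. Suppose that $u'(r_*)=0$, and let $s\coloneqq|u(r_*)|>0$. If $r>r_*$ and $u$ is not constant on $[r_*,r]$, then \eqref{eq_energy} gives
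\[
F(u(r))\le E_u(r)<E_u(r_*)=F(s).
\]
Likewise $F(s)>0$. As $|u|$ takes every value in $(0,s)$ after $r_*$, the number $s$ is a record. Moreover $|u|\le s$ on $[r_*,\infty)$, since otherwise $|u|$ would have to return to the value $s$. Hence, in each nodal interval, $|u|$ is non-increasing after its first critical point. We take these points as $r_j$.
\end{proof}

\section{A minimization problem: proof of Theorem \ref{thm_weyl} (i) and (ii)}\label{sec_min}

\subsection{Arcs and chains}

\begin{Definition}
A \emph{profile} is a non-constant, non-increasing function $v\in H^1_{loc}((0,\infty))$ such that $v(\infty)=-b$, where $b$ is zero or a record, and such that the integrals
\[
K(v)\coloneqq\intRN|\nabla v|^2\,dx,\qquad V(v)\coloneqq\intRN F(v)-F(b)\,dx
\]
converge absolutely. An \emph{arc} is a profile with
\begin{equation}\label{eq_arc}
NV(v)\ge\frac{N-2}2K(v).
\end{equation}
A \emph{$k$-chain} is a family of arcs $(v_0,\dots,v_k)$ whose limits $v_j(\infty)\eqqcolon-s_{j+1}$ satisfy
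\begin{equation}\label{eq_chain}
s_{k+1}=0\qquad\text{and}\qquad v_j\le s_j\quad\text{for }1\le j\le k.
\end{equation}
\end{Definition}

We study
\begin{equation}\label{eq_ck}
c_k(\mu)\coloneqq\inf\Big\{\frac1N\sum_{j=0}^kK(v_j)\;\Big|\;(v_0,\dots,v_k)\text{ is a $k$-chain}\Big\}.
\end{equation}
Given a $k$-node solution $u$, let $v_j\coloneqq(-1)^ju$ on $[r_j,r_{j+1})$ and extend it continuously by constants. Then $v_j$ is of class $C^1$ and satisfies \eqref{eq_energy}. Integrating \eqref{eq_poho} with $e=F(s_{j+1})$ gives equality in \eqref{eq_arc}. Hence $(v_j)$ is a $k$-chain, and
\begin{equation}\label{eq_ca}
c_k(\mu)\le a_k(\mu).
\end{equation}

The next lemma shows in particular that $k$-chains exist for every $k$.

\begin{Lemma}\label{lem_thin}
Let $0\le E<E'<E''<\sup F$ and $l\coloneqq2\zeta(E'')/\sqrt{2(E''-E')}$. There is an arc $v$ with $v\le\zeta(E')$, $v(\infty)=-\zeta(E)$ and
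\[
K(v)\le\sigma J(E'')\left(\frac{(N-1)J(E'')}{E'-E}+Nl\right)^{N-1}.
\]
\end{Lemma}

\begin{proof}
Let $R\coloneqq(N-1)\big(J(E'')/(E'-E)+l\big)$, and set $v\coloneqq\zeta(E')$ on $(0,R]$. After $R$, let $v$ solve $v'=-\sqrt{2(E''-F(v))}$ until it reaches $-\zeta(E)$, and let it be constant from there on. The transition has length at most $l$. Hence $K(v)\le\sigma J(E'')(R+l)^{N-1}$, which is the stated bound.

On the transition we have $F(v)-E\ge-\frac12v'^2$. Therefore
\[
NV(v)-\frac{N-2}2K(v)\ge\sigma(E'-E)R^N-(N-1)K(v)\ge0,
\]
where we used $R^N(R+l)^{1-N}\ge R-(N-1)l$.
\end{proof}

For an arc with $v(\infty)=-b$, set $V^\pm(v)\coloneqq\intRN(F(v)-F(b))^\pm\,dx$. Since $v$ takes values slightly above $-b$, we have $V^+\ge V^->0$. The integrand of $V^+$ vanishes unless $v>b'\coloneqq\max\{b,\delta\}$. In particular $v(\rho)=\delta$ for some $\rho>0$. When $N=2$, dilations preserve $K$ and \eqref{eq_arc}, so we may normalize $\rho=1$.

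\begin{Lemma}\label{lem_bounds}
Let $v$ be an arc with $K(v)\le\bar K$, normalized by $\rho=1$ if $N=2$. Then $b$, $\rho$ and $1/V^+(v)$ are at most $C(1+\bar K)^C$.
\end{Lemma}

\begin{proof}
We have $V^+\le C\int_{\{v>b'\}}v^{q+1}\,dx$. If $N\ge3$, then \eqref{eq_arc} and the Sobolev inequality for $v^+$ give
\[
cK\le V^+\le C(b')^{q+1-2^*}K^{2^*/2},\qquad\rho^N\le CK^{2^*/2}.
\]
The three bounds follow.

If $N=2$, the Cauchy--Schwarz inequality on the set $\{0<v<\delta\}\subset\{r>1\}$ gives $KV^-\ge\big(\sigma\int_0^\delta\sqrt{-F}\,ds\big)^2$. Hence
\[
\frac cK\le V^-\le V^+\le\frac C{b'}\int_{B_1}v^{q+2}\,dx\le\frac C{b'}(1+K)^{(q+2)/2}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem_exist}
The infimum $c_k(\mu)$ is attained, and $c_k$ is lower semicontinuous.
\end{Lemma}

\begin{proof}
Let $\mu_n\to\mu$, and let $(v_j^n)_j$ be $k$-chains for $F_{\mu_n}$ with bounded $\sum_jK(v_j^n)$, normalized as above. It suffices to find a $k$-chain for $F=F_\mu$ with $\sum_jK(v_j)\le\liminf_n\sum_jK(v_j^n)$.

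By Lemma~\ref{lem_bounds}, along a subsequence $s_j^n\to\bar s_j$, and $v_j^n\to\bar v_j$ locally uniformly in $(0,\infty)$ and in $L^{q+1}_{loc}(\RN)$. Put $E_j\coloneqq F(\bar s_j)$, so that $F\le E_j$ on $[-\bar s_j,\bar s_j]$. Outside a fixed ball we have $v_j^n\le\delta$. Thus $\bar v_j(\infty)\le\delta$ and
\[
\intRN(F(\bar v_j)-E_{j+1})^+\,dx=\lim_{n\to\infty}V^+(v_j^n)>0.
\]
Since $-\bar s_{j+1}\le\bar v_j\le\bar s_j$ for $j\ge1$, this gives $E_1>\dots>E_k>E_{k+1}=0$. By Fatou's lemma and weak lower semicontinuity, $F(\bar v_j)-E_{j+1}$ is integrable and
\[
N\intRN F(\bar v_j)-E_{j+1}\,dx\ge\frac{N-2}2K(\bar v_j).
\]
Integrability forces $F(\bar v_j(\infty))=E_{j+1}$. Hence $\bar v_k(\infty)=0$, and $\bar v_j(\infty)\le-\zeta(E_{j+1})$ for $j<k$.

Let $v_j$ be the truncation of $\bar v_j$ to $[-\zeta(E_{j+1}),\zeta(E_j)]$, with no upper truncation when $j=0$. Then $K(v_j)\le K(\bar v_j)$ and $F(v_j)\ge F(\bar v_j)$. So $(v_j)$ is the required chain.
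\end{proof}

\subsection{Gluing the arcs of a minimizer}

We first vary a single arc without changing its range.

\begin{Lemma}\label{lem_first}
There is a minimizing $k$-chain in which every arc $v$ has the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item $v\in C^1((0,\infty))$, and $v$ satisfies \eqref{eq_energy}.
\item Let $\mu_\tau\to\mu$ as $\tau\to0^+$, and let $w_\tau$ be profiles for $F_{\mu_\tau}$ with $w_\tau\to v$ in $H^1_{loc}((0,\infty))$. Suppose that, for some $\beta\in\R$,
\begin{equation}\label{eq_rate}
K(w_\tau)\le K(v)+o(\tau),\qquad V_{\mu_\tau}(w_\tau)\ge V_\mu(v)+\beta\tau+o(\tau).
\end{equation}
Then there are arcs $\hat w_\tau$ for $F_{\mu_\tau}$, with the same range as $w_\tau$, such that
\[
\frac1NK(\hat w_\tau)\le\frac1NK(v)-\beta\tau+o(\tau).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
An arc $v$ of a minimizing chain minimizes $K$ among the arcs with the same range. For $\phi\in C_c^\infty((0,\infty))$ and small $t$, define $v^t$ by $v^t(r+t\phi(r))=v(r)$. Then
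\begin{equation}\label{eq_inner}
\begin{aligned}
K(v^t)&=\sigma\int_0^\infty v'^2\,\frac{(r+t\phi)^{N-1}}{1+t\phi'}\,dr,\\
V(v^t)&=\sigma\int_0^\infty(F(v)-F(b))(r+t\phi)^{N-1}(1+t\phi')\,dr.
\end{aligned}
\end{equation}
Denote the derivatives at $t=0$ by $\dot K(\phi)$ and $\dot V(\phi)$. With $\psi\coloneqq r^{N-1}\phi$ we find
\[
\frac12\dot K(\phi)-\dot V(\phi)=\sigma\int_0^\infty\frac{N-1}rv'^2\psi-E_v\psi'\,dr.
\]
So the identity $\frac12\dot K=\dot V$ is \eqref{eq_energy} in the sense of distributions. It implies that $E_v$ and $v'=-\sqrt{2(E_v-F(v))}$ are continuous, and therefore it implies (i).

Let $N\ge3$. If $w$ is a profile with $V(w)>0$, the least value of $\frac1NK$ among the dilations of $w$ which are arcs is $\Phi(K(w),V(w))$, where
\[
\Phi(K,V)\coloneqq\frac KN\left(\frac{(N-2)K}{2NV}\right)^{(N-2)/2}.
\]
By minimality, $v$ satisfies \eqref{eq_arc} with equality. At such a point $d\Phi=\frac12dK-dV$. This gives $\frac12\dot K=\dot V$. It also gives (ii), because $\Phi$ is increasing in $K$ and decreasing in $V$.

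Let $N=2$. The constraint is $V\ge0$, and $\dot V\not\equiv0$ because $F(v)$ is not constant. By the multiplier rule, $\frac12\dot K=\lambda\dot V$ with $\lambda\ge0$ and $\lambda V(v)=0$. If $\lambda=0$, then $r^2v'^2$ is constant, which contradicts $0<K(v)<\infty$. Hence $\lambda>0$ and $V(v)=0$. After a dilation of $v$ we have $\lambda=1$, and (i) follows.

To get (ii) for $N=2$, fix $\phi$ with $\dot V(\phi)=1$, so that $\dot K(\phi)=2$. By \eqref{eq_inner}, as $(t,\tau)\to0$,
\[
V_{\mu_\tau}(w_\tau^t)=V_{\mu_\tau}(w_\tau)+t+o(t),\qquad K(w_\tau^t)=K(w_\tau)+2t+o(t).
\]
We take $\hat w_\tau\coloneqq w_\tau^t$ with a suitable $t=-\beta\tau+o(\tau)$.
\end{proof}

We call a number $\beta$ as in \eqref{eq_rate} a \emph{rate} of the perturbation $w_\tau$. Suppose that, at fixed $\mu$, some arcs of the chain in Lemma~\ref{lem_first} are perturbed so that \eqref{eq_chain} still holds. Then minimality shows that
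\begin{equation}\label{eq_sum}
\text{the sum of the rates is at most }0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_weyl} (i)]
Let $(v_j)$ be the chain of Lemma~\ref{lem_first}. For $1\le j\le k$, consider the radius at which $v_{j-1}$ arrives at $-s_j$ and the radius at which $v_j$ leaves $s_j$:
\[
\rho_j^-\coloneqq\sup\{r\mid v_{j-1}(r)>-s_j\}\in(0,\infty],\qquad
\rho_j^+\coloneqq\inf\{r\mid v_j(r)<s_j\}\in[0,\infty).
\]

\smallskip\noindent\textbf{Step 1:} \textsl{The arcs do not overlap, that is, $\rho_j^-\le\rho_j^+$.}\smallskip

Let $s^\tau\coloneqq\zeta(F(s_j)-\tau)$. This is a record, and $s^\tau\uparrow s_j$ as $\tau\to0^+$. Replace $v_{j-1}$ by $\max\{v_{j-1},-s^\tau\}$ and $v_j$ by $\min\{v_j,s^\tau\}$. This preserves \eqref{eq_chain} and does not increase $K$. Since $F\le F(s_j)$ on $[-s_j,s_j]$,
\begin{align*}
V(\max\{v_{j-1},-s^\tau\})&\ge V(v_{j-1})+\tau\,|\{v_{j-1}>-s^\tau\}|,\\
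V(\min\{v_j,s^\tau\})&\ge V(v_j)-\tau\,|\{v_j>s^\tau\}|.
\end{align*}
Thus every number smaller than $|B_{\rho_j^-}|$ is a rate of the first perturbation, and $-|B_{\rho_j^+}|$ is a rate of the second. Now \eqref{eq_sum} gives $0<\rho_j^-\le\rho_j^+<\infty$.

\smallskip\noindent\textbf{Step 2:} \textsl{If $\rho_j^-<\rho_j^+$, then $f(s_j)=0$.}\smallskip

Otherwise $f(s_j)>0$, and $s_j+\tau$ is a record for small $\tau>0$. Fix $\rho\in(\rho_j^-,\rho_j^+)$. Let $\psi$ be $0$ on $(0,\rho_j^-]$ and $1$ on $[\rho,\infty)$. Let $\phi$ be $1$ on $(0,\rho]$ and $0$ on $[\rho_j^+,\infty)$. Both are affine in between. Replace $v_{j-1}$ by $v_{j-1}-\tau\psi$ and $v_j$ by $v_j+\tau\phi$. This preserves \eqref{eq_chain} and changes $K$ by $O(\tau^2)$. The rates are
\[
-f(s_j)\intRN(1-\psi)\,dx\qquad\text{and}\qquad f(s_j)\intRN\phi\,dx.
\]
Their sum is positive, which contradicts \eqref{eq_sum}.

\smallskip\noindent\textbf{Step 3:} \textsl{Let $v=v_j$, $r_*>0$, $v'(r_*)=0$ and $t\coloneqq v(r_*)>v(\infty)$. If $t<v(0^+)$ or $j=0$, then $f(t)=0$.}\smallskip

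For $r>r_*$ we have $F(v(r))\le E_v(r)\le F(t)$, and so $f(t)\ge0$. If $t<v(0^+)$, we may take $r_*$ to be the first point at which $v=t$. Then, as $r\uparrow r_*$,
\[
F(v(r))-F(t)\le E_v(r)-E_v(r_*)=(N-1)\int_r^{r_*}\frac{v'^2}\rho\,d\rho=o(v(r)-t).
\]
Hence $f(t)\le0$.

If $j=0$ and $t=v(0^+)$, then $v=t$ on $(0,r_*]$. The perturbation $v+\tau(r_*-r)^+$ has rate $f(t)\intRN(r_*-|x|)^+\,dx$, so $f(t)\le0$ by \eqref{eq_sum}.

\smallskip\noindent\textbf{Step 4:} \textsl{Conclusion.}\smallskip

Put $\rho_0^+\coloneqq0$ and $\rho_{k+1}^+\coloneqq\infty$. By Step 1 the radii $\rho_j^+$ are increasing, and
\begin{equation}\label{eq_glue}
u\coloneqq(-1)^jv_j\quad\text{on }[\rho_j^+,\rho_{j+1}^+),\qquad0\le j\le k,
\end{equation}
defines a $C^1$ function on $(0,\infty)$ which satisfies \eqref{eq_energy}. Hence
\begin{equation}\label{eq_ode}
u''+\frac{N-1}ru'+f(u)=0
\end{equation}
on the open set $\{u'\ne0\}$. It follows that $u'$ is locally Lipschitz, and so $u''=0$ a.e.\ on $\{u'=0\}$. By Steps 2 and 3, $f(u)=0$ on this set, except possibly at the points $\rho_j^+$. Thus \eqref{eq_ode} holds a.e., and therefore everywhere, in $(0,\infty)$.

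We have $\norm{\nabla u}_2^2=\sum_jK(v_j)$. The integrability of $F(v_k)$ and \eqref{eq_delta} give $u\in H^1(\RN)$. Since a point has zero capacity, $-\Delta u\le C(u+u^q)$ holds weakly near the origin, where $u>0$. As $q$ is subcritical, $u$ is bounded. So $u$ is a classical solution in $\RN$. Its zeros are simple, and hence there are exactly $k$ of them. Finally $\Psi_\mu(u)=\frac1N\norm{\nabla u}_2^2=c_k(\mu)$, and \eqref{eq_ca} concludes the proof.
\end{proof}

\subsection{Dependence on the frequency}

\begin{proof}[Proof of Theorem \ref{thm_weyl} (ii)]
Let $(v_j)$ and $u$ be as above, and let $\tilde F\coloneqq F_{\mu+\eps}$. For $1\le j\le k$, let $\tilde s_j$ be the smallest maximum point of $\tilde F$ on $[0,s_j]$, and put $\tilde s_{k+1}\coloneqq0$. Since $s_j$ is a record of $F$, we have $\tilde s_j\to s_j$ as $\eps\to0$. So $\tilde s_j$ is a record of $\tilde F$, and
\[
0\le\tilde F(\tilde s_j)-\tilde F(s_j)\le\frac{|\eps|}2(s_j^2-\tilde s_j^2)=o(|\eps|).
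\]
Let $w_j$ be the truncation of $v_j$ to $[-\tilde s_{j+1},\tilde s_j]$, with no upper truncation when $j=0$. Then $K(w_j)\le K(v_j)$ and $\tilde F(w_j)\ge\tilde F(v_j)$. For $j<k$, both $v_j$ and $w_j$ are constant outside $B_{\rho_{j+1}^-}$. Consequently, for all $j$,
\[
V_{\mu+\eps}(w_j)\ge V_\mu(v_j)-\frac\eps2\intRN v_j^2-s_{j+1}^2\,dx+o(|\eps|).
\]
By \eqref{eq_glue} and Step 1, the sum $\sum_j(v_j^2-s_{j+1}^2)$ telescopes to $u^2$ at every point. Lemma~\ref{lem_first} (ii), applied for each sign of $\eps$, now gives the stated inequality. In particular $a_k=c_k$ is upper semicontinuous, and it is continuous by Lemma~\ref{lem_exist}.
\end{proof}

\section{The Weyl law: proof of Theorem \ref{thm_weyl} (iii)}\label{sec_weyl}

The lower bound comes from an inequality for the number of oscillations.

\begin{Lemma}\label{lem_count}
Let $u$ be a $k$-node solution, $K\coloneqq\norm{\nabla u}_2^2$, and $E_j\coloneqq F(s_j)$ with $s_j$ as in Lemma~\ref{lem_shape}. For all $e\ge0$ and $\eps>0$,
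\[
\#\{j\mid E_j>e\}\le(1+\eps)\Big(\frac K\sigma\Big)^{1/N}\Big(\frac1{N-1}\int_e^\infty J(E)^{-\nu}\,dE\Big)^{1/\nu}+C_\eps\log(2+K).
\]
\end{Lemma}

\begin{proof}
We may assume $k\ge2$. For $j<k$ let $K_j\coloneqq\int_{r_j}^{r_{j+1}}u'^2r^{N-1}\,dr$. On $[r_j,r_{j+1}]$ we have $E_u\ge E_{j+1}$, and $u$ takes all values in $[-s_{j+1},s_{j+1}]$. By H\"older's inequality and \eqref{eq_energy},
\begin{equation}\label{eq_holder}
J(E_{j+1})\le\int_{r_j}^{r_{j+1}}u'^2\,dr\le K_j^{1/N}\Big(\int_{r_j}^{r_{j+1}}\frac{u'^2}r\,dr\Big)^{1/\nu}=K_j^{1/N}\Big(\frac{E_j-E_{j+1}}{N-1}\Big)^{1/\nu}.
\end{equation}
Lemma~\ref{lem_bounds}, applied to the first arc of $u$, bounds $s_1$ and hence $E_1$ by $C(1+K)^C$. By \eqref{eq_holder} with $j=1$, a bound of the same form holds for $J(E_2)$. Since $J\ge c$, at most $C_\eps\log(2+K)$ indices satisfy $J(E_j)>(1+\eps)J(E_{j+1})$. For the other indices, \eqref{eq_holder} and the monotonicity of $J$ give
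\[
1\le(1+\eps)K_j^{1/N}\Big(\frac1{N-1}\int_{E_{j+1}}^{E_j}J(E)^{-\nu}\,dE\Big)^{1/\nu}.
\]
We sum over those with $E_{j+1}>e$ and use H\"older's inequality again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_weyl} (iii)]
Fix $0=e_0<e_1<\dots<e_{n+1}<\sup F$, and set
\[
w_i\coloneqq(e_i-e_{i-1})J(e_{i+1})^{-\nu}\quad(1\le i\le n),\qquad w\coloneqq\sum_iw_i.
\]
Choose integers $k_i$ with $\sum_ik_i=k+1$ and $k_i/k\to w_i/w$. Divide $[e_{i-1},e_i]$ into $k_i$ equal intervals $[E,E']$, and apply Lemma~\ref{lem_thin} to each of them with $E''=e_{i+1}$. The lengths $l$ remain bounded as $k\to\infty$. The resulting arcs, in order of decreasing energy, form a $k$-chain. Hence
\[
a_k(\mu)\le(1+o(1))\frac\sigma N(N-1)^{N-1}\sum_i\frac{k_i^N}{w_i^{N-1}}=(1+o(1))\frac\sigma N\Big(\frac{N-1}w\Big)^{N-1}k^N.
\]
Since $J^{-\nu}$ is bounded and monotone, $w$ can be taken arbitrarily close to $W$. Thus $\limsup k^{-N}a_k(\mu)\le A(\mu)$.

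Now apply Lemma~\ref{lem_count} with $e=0$ to a minimizer, for which $K=Na_k(\mu)=O(k^N)$. We obtain
\[
k\le(1+\eps)\big(a_k(\mu)/A(\mu)\big)^{1/N}+C_\eps\log k.
\]
This gives $\liminf k^{-N}a_k(\mu)\ge A(\mu)$.
\end{proof}

\section{Solutions of every large mass: proof of Theorem \ref{thm_large}}\label{sec_large}

We distinguish two cases, according to whether the following superlinearity condition holds:
\begin{equation}\label{eq_SL}
\mu_*=\infty,\qquad\text{and}\qquad sg(s)\ge2G(s)\ \text{ whenever }G(s)>0.
\end{equation}

\subsection{Minimization in the frequency}

Condition \ref{A3s} is not used in this subsection.

\begin{Proposition}\label{prop_convex}
Suppose that $A$ is not concave on an interval $I\subset(0,\mu_*)$. Then \ref{LM} holds, with solutions satisfying $\mu\in I$ and $\Psi_\mu(u)=a_k(\mu)$.
\end{Proposition}

\begin{proof}
There are $\mu_1<\mu_0<\mu_2$ in $I$ and numbers $\kappa_1,\kappa_2$ such that
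\[
0\le\frac{A(\mu_0)-A(\mu_1)}{\mu_0-\mu_1}<\kappa_1<\kappa_2<\frac{A(\mu_2)-A(\mu_0)}{\mu_2-\mu_0}.
\]
Let $k$ be large and $m\in[\kappa_1k^N,\kappa_2k^N]$. By the Weyl law, the continuous function $a_k(\mu)-m\mu$ is smaller at $\mu_0$ than at $\mu_1$ and at $\mu_2$. So its minimum on $[\mu_1,\mu_2]$ is attained at an interior point $\mu$. The solution $u$ of Theorem~\ref{thm_weyl} (ii) then satisfies $0\le\eps(\frac12\norm u_2^2-m)+o(|\eps|)$ for both signs of $\eps$. Hence $\frac12\norm u_2^2=m$.
\end{proof}

\begin{Proposition}\label{prop_notSL}
If \eqref{eq_SL} fails, then \ref{LM} holds.
\end{Proposition}

\begin{proof}
If $\mu_*<\infty$, then $A$ is not concave by \eqref{eq_Ablow}, and Proposition~\ref{prop_convex} applies.

Otherwise there is $t>0$ with $\mu_t\coloneqq\max\{0,g(t)/t\}<2G(t)/t^2$. Let $\tilde g(s)\coloneqq g(s)$ for $|s|\le t$ and $\tilde g(s)\coloneqq g(t)s/t$ for $|s|>t$. Then $\tilde g$ satisfies \ref{A1}--\ref{A4}, and $\mu_t<\tilde\mu_*<\infty$. By \eqref{eq_Ablow} and Proposition~\ref{prop_convex}, \ref{LM} holds for $\tilde g$ with frequencies $\mu\in(\mu_t,\tilde\mu_*)$. For such $\mu$ we have $\tilde g(s)-\mu s<0$ on $[t,\infty)$, so all records are smaller than $t$. By Lemma~\ref{lem_shape} the solutions satisfy $|u|<t$, and so they solve the original problem.
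\end{proof}

\subsection{The superlinear case}\label{sub_super}

In this subsection we assume \ref{A3s} and \eqref{eq_SL}. Then $G(s)/s^2$ is non-decreasing once it is positive, and it tends to $\infty$. Hence, locally uniformly in $\mu>0$ and for some $\theta\in(2,2^*)$,
\begin{gather}
sf(s)\ge2F(s)\quad\text{whenever }F(s)>0,\label{eq_S1}\\
sf(s)\le\theta F(s)+C,\qquad\lim_{s\to\infty}\frac{F(s)}{s^2}=\infty,\qquad\lim_{E\to\infty}\frac{J(E)}E=0.\label{eq_S2}
\end{gather}
For $E>0$ we have $\{F\le E\}=[-\zeta(E),\zeta(E)]$ and $f(\zeta(E))>0$. So $J$ is of class $C^1$ in $(E,\mu)$, with
\[
T\coloneqq\partial_EJ=2\int_0^{\zeta(E)}\frac{ds}{\sqrt{2(E-F(s))}},\qquad
\partial_\mu J=\int_0^{\zeta(E)}\frac{s^2\,ds}{\sqrt{2(E-F(s))}}.
\]
By Tonelli's theorem, $W$ and $A$ are locally absolutely continuous, and $A'=M$ a.e., where
\begin{equation}\label{eq_M}
M(\mu)\coloneqq\frac{\sigma(N-1)^{N-1}}{W(\mu)^N}\int_0^\infty J^{-\nu-1}\,\partial_\mu J\,dE.
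\end{equation}

We call \emph{trajectory} any solution of \eqref{eq_ode} on $[0,\infty)$ with $u(0)>0$ and $u'(0)=0$. As long as $E_u>0$, the critical points of a trajectory are strict local maxima of $|u|$ by \eqref{eq_S1}, so they alternate with its zeros. We put $r(e)\coloneqq\sup\{r\mid E_u(r)>e\}$, with $r(e)=0$ if $E_u(0)\le e$.

\begin{Lemma}\label{lem_traj}
Let $u$ be a trajectory.
\begin{enumerate}[label={\rm(\roman*)}]
\item An interval on which $u$ is monotone, $|u|\le S$ and $E_u\ge e>0$ has length at most $CS/\sqrt e$.
\item Suppose that $|u|$ decreases from $\delta$ to $0$ on $[R,z)$, where $z\le\infty$, and that $E_u\ge0$ there. Then $|u(r)|\le\delta\exp(-c(r-R))$ on $[R,z)$, and $E_u(R)\ge c/(1+R)$.
\item Suppose that $u$ has at most $k$ zeros, where $k\ge1$. Then $u(0)\le C_k$, and
\[
r(e)\le Ck\,\frac{J(e)}e\quad\text{for }e\ge1,\qquad\int_{B_{r(1)}}|\nabla u|^2+|F(u)|\,dx\le Ck^N.
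\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Where $F(u)\le e/2$ we have $|u'|\ge\sqrt e$. The rest consists of at most two intervals, and on each of them $|f(u)|\ge e/S$ by \eqref{eq_S1}. Integrate $(r^{N-1}u')'=-r^{N-1}f(u)$ and use that $u'$ has a fixed sign. This shows that $u$ varies by at least $el^2/(2NS)$ on such an interval of length $l$.

(ii) By \eqref{eq_delta}, $|u'|\ge\sqrt{-2F(u)}\ge c|u|$, which gives the decay. In particular $|u|$ reaches $\delta/2$ at some $R'\le R+C$. Hence $\int_R^{R'}u'^2\,dr\ge c$, and \eqref{eq_energy} gives the bound on $E_u(R)$.

(iii) The set $\{E_u>0\}$ splits into at most $k+1$ intervals of monotonicity. By (i), $r(e)<\infty$ for every $e>0$. If $r(e)>0$, then
\[
\frac e2=(N-1)\int_{r(e)}^{r(e/2)}\frac{u'^2}r\,dr\le\frac{(N-1)(k+1)J(e)}{r(e)}.
\]
Next we use the identities
\begin{gather*}
\Big(r^NE_u+\frac{N-2}2r^{N-1}uu'\Big)'=r^{N-1}\Big(NF(u)-\frac{N-2}2uf(u)\Big),\\
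(r^{N-1}uu')'=r^{N-1}\big(u'^2-uf(u)\big).
\end{gather*}
By \eqref{eq_S2}, $NF(s)-\frac{N-2}2sf(s)\ge c|F(s)|-C$. Also $u$ and $u'$ are bounded at $r(1)\le Ck$. So the first identity bounds the integral of $|F(u)|$, and then the second bounds that of $|\nabla u|^2$.

Finally, $w\coloneqq(u-\zeta(1))^+$ is supported in $\overline B_{r(1)}$ and satisfies $-\Delta w\le C(1+w^q)$. Its $H^1$-norm is bounded in terms of $k$. Since $q$ is subcritical, so is its supremum.
\end{proof}

We now determine the mass of \emph{every} solution with many nodes.

\begin{Proposition}\label{prop_mass}
Let $\mu>0$, and for each $k$ let $u_k$ be a $k$-node solution at frequency $\mu$. Then $\frac12k^{-N}\norm{u_k}_2^2\to M(\mu)\in(0,\infty)$.
\end{Proposition}

\begin{proof}
It suffices to argue along a subsequence. Let $R=R_k$ be the last radius at which $|u_k|=\delta$.

\smallskip\noindent\textbf{Step 1:} \textsl{$ck\le R\le Ck$ for large $k$, and $\intRN|\nabla u_k|^2+|F(u_k)|\,dx\le Ck^N$.}\smallskip

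For $j<k$, \eqref{eq_holder} and \eqref{eq_Jlow} give $\int_{r_j}^{r_{j+1}}u_k'^2\,dr\ge c$. Together with \eqref{eq_energy} and Lemma~\ref{lem_traj} (ii), this yields
\begin{equation}\label{eq_outer}
E_{u_k}\ge\frac{c(i+1)}{1+R}\quad\text{on }[r_{k-i},r_{k-i+1})\cap[0,R],\qquad0\le i\le k.
\end{equation}
Let $0<e\le1$. At most $\min\{k+1,Ce(1+R)\}$ of these intervals meet $(r(e),R]$. We apply Lemma~\ref{lem_traj} (i) with $S=\zeta(1)$ to each of them and sum over $i$. This gives
\begin{equation}\label{eq_layer}
R-r(e)\le C\sqrt{(1+R)\min\{k,e(1+R)\}}.
\end{equation}
Since $r(1)\le Ck$, it follows that $R\le Ck$. The integral bound now follows from Lemma~\ref{lem_traj} (ii) and (iii), because $u_k$ and $u_k'$ are bounded beyond $r(1)$.

By Lemma~\ref{lem_count},
\begin{equation}\label{eq_few}
\lim_{e\to\infty}\ \limsup_{k\to\infty}\ \frac1k\#\{j\mid E_j>e\}=0.
\end{equation}
On the other hand, $\#\{j\mid E_j\le e\}\le Ce(1+R)$ by \eqref{eq_outer}. Hence $R\ge ck$.

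\smallskip\noindent\textbf{Step 2:} \textsl{Averaging.}\smallskip

Let $e_k(y)\coloneqq E_{u_k}(ky)$. By Lemma~\ref{lem_traj} (iii) and \eqref{eq_S2}, the $e_k$ are uniformly bounded on $[y_0,\infty)$ for each $y_0>0$. By \eqref{eq_energy} they are uniformly Lipschitz there. So we may assume that $e_k\to\bar e$ locally uniformly in $(0,\infty)$, and that $R_k/k\to Y\in(0,\infty)$. By \eqref{eq_layer}, $\bar e>0$ on $(0,Y)$. By the exponential decay, $\bar e=0$ on $[Y,\infty)$.

Let $y_k\to y\in(0,Y)$. Along a subsequence, $u_k(ky_k+\cdot)$ converges in $C^1_{loc}(\R)$ to a solution of $v''+f(v)=0$ with energy $\bar e(y)$. Since $f(\zeta(\bar e(y)))>0$, this solution is determined by quadrature up to translation, and it has half-period $T=T(\bar e(y))$.

Consider an interval of length $\Lambda$ starting at $ky$. On it, the mean of $u_k'^2$, the mean of $\frac12u_k^2$ and the number of zeros per unit length are therefore
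\[
\frac JT,\qquad\frac{\partial_\mu J}T,\qquad\frac1T,
\]
up to errors $O(1/\Lambda)+o(1)$ as $k\to\infty$, locally uniformly in $y\in(0,Y)$. Passing to the limit in \eqref{eq_energy}, we get $\bar e'=-\frac{N-1}y\,J(\bar e)/T(\bar e)$. Thus there is $L>0$ with
\[
y^{N-1}J(\bar e(y))=L^{N-1}\quad\text{on }(0,Y).
\]
In particular $\bar e$ decreases from $\infty$ to $0$ on $(0,Y)$. The substitution $E=\bar e(y)$ gives $dy/T=-\frac L{N-1}J^{-\nu}\,dE$.

\smallskip\noindent\textbf{Step 3:} \textsl{Conclusion.}\smallskip

For small $y_0$, the regions $r<y_0k$ and $r>(Y-y_0)k$ contain a small fraction of the zeros, and a mass which is small compared with $k^N$. For the inner region, this follows from \eqref{eq_few}, and from Step 1 together with the inequality $s^2\le\eps|F(s)|+C_\eps$. In the outer region $u_k$ and $u_k'$ are bounded, so consecutive zeros are at distance at least $c$. Beyond $R$ there are no zeros and $u_k$ decays exponentially. Therefore
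\[
1=\int_0^Y\frac{dy}T=\frac{LW}{N-1},\qquad
\frac{\norm{u_k}_2^2}{2k^N}\to\sigma\int_0^Y\frac{\partial_\mu J}T\,y^{N-1}\,dy=\frac{\sigma L^N}{N-1}\int_0^\infty J^{-\nu-1}\partial_\mu J\,dE.
\]
Eliminating $L$ gives \eqref{eq_M}. The limit is finite by Step 1.
\end{proof}

It remains to prove an intermediate value property.

\begin{Proposition}\label{prop_ivt}
Let $0<\mu_1<\mu_2$, $k\ge1$ and $m>0$. Suppose that all $k$-node solutions at one of the frequencies $\mu_1,\mu_2$ have mass smaller than $m$, and that all those at the other have mass larger than $m$. Then \eqref{eq_main} has a $k$-node solution with $\mu\in(\mu_1,\mu_2)$.
\end{Proposition}

\begin{proof}
We approximate $g$, locally uniformly, by the odd $C^1$ functions
\[
g_n(s)\coloneqq n\int_0^{1/n}e^\tau g(e^{-\tau}s)\,d\tau.
\]
The quotients $g_n(s)/s$ and $G_n(s)/s^2$ are averages of $g(t)/t$ and $G(t)/t^2$ over $t\in[e^{-1/n}s,s]$. Choose $s_*>0$ with $2G(s_*)/s_*^2=\mu_1/2$. For large $n$, the function $2G_n(s)/s^2$ is at most $\mu_1/2$ on $(0,s_*]$, and it is non-decreasing and unbounded on $[s_*,\infty)$. So \eqref{eq_delta} and \eqref{eq_S1} hold for $g_n$ and $\mu\in[\mu_1,\mu_2]$. Hence Lemma~\ref{lem_traj} (i) and (ii) hold for $g_n$, uniformly in $n$.

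By Lemma~\ref{lem_traj} (iii) we can fix $\Xi$ with $F_{\mu_2}(\Xi)>0$ such that every trajectory for $g$ with $u(0)=\Xi$ and $\mu\in[\mu_1,\mu_2]$ has at least $k+1$ zeros. These zeros are simple. By the Arzel\`a--Ascoli theorem, the same property holds for $g_n$ when $n$ is large.

Let $\mathcal U_n$ be the set of $(\mu,\xi)\in[\mu_1,\mu_2]\times[\delta,\Xi]$ such that the unique trajectory for $g_n$ with $u(0)=\xi$ has at least $k+1$ zeros. This set is relatively open and contains the top side of the rectangle. It avoids a neighborhood of the bottom side, where $E_u<0$. So its relative boundary $\partial\mathcal U_n$ separates these two sides. Therefore it contains a continuum $\mathcal C_n$ which meets both $\{\mu=\mu_1\}$ and $\{\mu=\mu_2\}$.

Consider a trajectory with data in $\mathcal U_n$. Let $z$ be its $(k+1)$-th zero, and let $R$ be the last radius before $z$ at which $|u|=\delta$. On $[0,z]$ we have $E_u>0$ and $|u|\le\Xi$. Lemma~\ref{lem_traj} (i) and (ii) give $R\le C(k+1)\Xi\sqrt{1+R}$. Hence, with constants independent of $n$ and of the data,
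\begin{equation}\label{eq_unif}
\begin{gathered}
R\le C,\qquad E_u\ge c\text{ on }[0,R],\qquad u\text{ has exactly $k$ zeros in }[0,R],\\
0\le(-1)^ku(r)\le\delta\exp(-c(r-R))\quad\text{on }[R,z).
\end{gathered}
\end{equation}
When the data tend to a point of $\partial\mathcal U_n$, we must have $z\to\infty$, because this point is not in $\mathcal U_n$. So the points of $\mathcal C_n$ give $k$-node solutions for $g_n$ which satisfy \eqref{eq_unif} with $z=\infty$.

It follows that the mass is continuous on $\mathcal C_n$. Moreover, any sequence of such solutions with $n\to\infty$ has a subsequence which converges in $C^1_{loc}$ and in $L^2$ to a $k$-node solution for $g$. By the hypothesis, for large $n$ the masses at the two ends of $\mathcal C_n$ lie on opposite sides of $m$. Thus $\mathcal C_n$ contains a solution of mass $m$, and we let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_large}]
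By Proposition~\ref{prop_notSL} we may assume \eqref{eq_SL}. Since $A$ is not affine, there are $\mu_1<\mu_2$ with $M(\mu_1)\ne M(\mu_2)$. Take $\kappa_1<\kappa_2$ strictly between these two values. Propositions~\ref{prop_mass} and~\ref{prop_ivt} then give \ref{LM}.

Finally, for large $m$, every integer $k$ between $(m/\kappa_2)^{1/N}$ and $(m/\kappa_1)^{1/N}$ gives a different solution.
\end{proof}

\section{Mass critical nonlinearities: proof of Theorem \ref{thm_critical}}\label{sec_critical}

We now display the dependence on $G$ by writing $J_G$, $W_G$ and $A_G$. Let $G_0(s)\coloneqq|s|^{p+1}/(p+1)$. We need three elementary properties.

\begin{enumerate}[label={\rm(W\arabic*)}]
\item\label{W1} If $G_1\le G_2$, then $J_{G_1}\ge J_{G_2}$, and so $A_{G_1}\ge A_{G_2}$. The last inequality is strict if $G_1\not\equiv G_2$ and $G_1(s)/s^2\to\infty$, since then $J_{G_1}>J_{G_2}$ for all large $E$.
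\item\label{W2} A change of variables gives $A_G(\mu)=\mu A_{G^\mu}(1)$, where $G^\mu(s)\coloneqq\mu^{-1-N/2}G(\mu^{N/4}s)$. Similarly $A_{\ell G_0}(\mu)=\ell^{-N/2}A_0\mu$ for $\ell>0$.
\item\label{W3} If $G_n\to G$ locally uniformly, $G_n\le CG_0$ and $G(s)/s^2\to\infty$, then $A_{G_n}(1)\to A_G(1)$. Indeed, $J_{G_n}(E,1)\to J_G(E,1)$ at each continuity point $E$ of the monotone function $\zeta$, and $J_{G_n}^{-\nu}\le J_{CG_0}^{-\nu}$.
\end{enumerate}

\begin{Remark}\label{rem_noncritical}
The function $A$ is not affine in the following two cases.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\limsup_{s\to\infty}G(s)/s^{p+1}\le0$. If $\mu_*<\infty$, we use \eqref{eq_Ablow}. Otherwise we use the bound $G\le\ell G_0+C_\ell s^2$, valid for every $\ell>0$. With \ref{W1} and \ref{W2} it gives $A(\mu)/\mu\to\infty$ as $\mu\to\infty$.
\item $\lim_{s\to\infty}G(s)/s^{p+1}=\infty$. Here $G\ge\ell G_0-C_\ell s^2$ for every $\ell>0$, so $A(\mu)/\mu\to0$ as $\mu\to\infty$. On the other hand, $A$ is strictly increasing by \ref{W1}.
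\end{enumerate}
\end{Remark}

We next linearize $W$ at the pure power. Let $F_0(s)\coloneqq G_0(s)-s^2/2$, $J_0(E)\coloneqq J_{G_0}(E,1)$ and
\[
\mathcal K(s)\coloneqq2\nu\int_{F_0(s)^+}^\infty\frac{J_0(E)^{-\nu-1}}{\sqrt{2(E-F_0(s))}}\,dE>0.
\]
By \eqref{eq_Jlow} with $q=p$, we have $\mathcal K(s)\le C(1+s)^{-1-(p+1)\gamma\nu}$. Since $\gamma\nu>1$,
\begin{equation}\label{eq_kernel}
\int_0^\infty\mathcal K(s)(1+s)^{p+1}\,ds<\infty.
\end{equation}

\begin{Lemma}\label{lem_linear}
Let $H_\eps$ be even functions with $|H_\eps(s)|\le Cs^2$ and $H_\eps\to H$ in $C^1_{loc}(\R)$ as $\eps\to0$. Then
\[
\frac{W_{G_0+\eps H_\eps}(1)-W_{G_0}(1)}\eps\to\int_0^\infty\mathcal K(s)H(s)\,ds.
\]
\end{Lemma}

\begin{proof}
Write $J_\eps(E)\coloneqq J_{G_0+\eps H_\eps}(E,1)$. Fix $E>0$, and let $\zeta>0$ solve $F_0(\zeta)=E$. Since $F_0'(\zeta)>0$, for small $\eps$ we have
\[
J_\eps(E)=2\int_0^{\zeta+1}\sqrt{2(E-F_0-\eps H_\eps)^+}\,ds.
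\]
The inequality $\big|\sqrt{(a+b)^+}-\sqrt{a^+}\big|\le|b|/\sqrt{|a|}$ and dominated convergence give
\[
\frac{J_\eps(E)-J_0(E)}\eps\to-2\int_0^\zeta\frac{H(s)\,ds}{\sqrt{2(E-F_0(s))}}.
\]
By scaling, $J_{G_0}(E,\mu)=\mu^{(N+1)/2}J_0(\mu^{-1-N/2}E)$. By monotonicity in $E$ and $\mu$, this quantity lies between $J_0(E)$ and $\mu^{(N+1)/2}J_0(E)$. By \ref{W1}, $J_\eps(E)$ lies between the two values $J_{G_0}(E,1\pm2C\eps)$. Hence $|J_\eps^{-\nu}-J_0^{-\nu}|\le C|\eps|J_0^{-\nu}$. We conclude by dominated convergence and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_critical}]
Conditions \ref{A2}, \ref{A3s} and \ref{A4} hold, with $\mu_*=\infty$. By \ref{W2} and \ref{W3},
\begin{equation}\label{eq_limits}
\lim_{\mu\to0}\frac{A(\mu)}\mu=\ell_0^{-N/2}A_0,\qquad\lim_{\mu\to\infty}\frac{A(\mu)}\mu=\ell_\infty^{-N/2}A_0.
\end{equation}
So if $A$ is affine, then it is linear and $\ell_0=\ell_\infty$. Theorem~\ref{thm_large} now gives the first assertion and (i). In the remaining cases $\ell_0=\ell_\infty=1$, and it suffices to find one $\mu$ with $W_{G^\mu}(1)\ne W_{G_0}(1)$.

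(ii) By \ref{W1}, every $\mu$ will do.

(iii) We have $G^\mu=G_0+\mu^{-1}H^\mu$, where $H^\mu(s)\coloneqq\mu^{-N/2}H(\mu^{N/4}s)$. By \eqref{eq_Calpha}, $|H^\mu(s)|\le Cs^2$, and $H^\mu\to\alpha s^2/2$ in $C^1_{loc}$ as $\mu\to\infty$. Lemma~\ref{lem_linear} gives
\[
\mu\big(W_{G^\mu}(1)-W_{G_0}(1)\big)\to\frac\alpha2\int_0^\infty\mathcal K(s)s^2\,ds\ne0.
\]

(iv) Let $H$ be the primitive of $h$ with $H(0)=0$. By Lemma~\ref{lem_linear}, it suffices to find $\lambda=\mu^{N/4}$ such that $\int_0^\infty\mathcal K(s)H(\lambda s)\,ds\ne0$. Suppose that there is none. We multiply by $\lambda^{-z-1}$ and integrate in $\lambda$, obtaining
\[
\int_0^\infty\mathcal K(s)s^z\,ds\cdot\int_0^\infty H(t)t^{-z-1}\,dt=0\qquad\text{for }2<\operatorname{Re}z<p+1.
\]
Both integrals converge absolutely, by \eqref{eq_kernel} and the bound $|H(t)|\le C\min\{t^2,t^{p+1}\}$, and both are holomorphic in this strip. The first is positive for real $z$, so the second vanishes identically. The injectivity of the Mellin transform gives $H\equiv0$, a contradiction.

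(v) The set $\{H\in X\mid A_{G_0+H}(1)\ne A_0\}$ is open by \ref{W3}. It is dense by \ref{W1}, since adding to $H$ a small non-negative, nonzero element of $X$ changes the value $A_{G_0+H}(1)$.
\end{proof}

\begin{Remark}
If $A$ is concave on $(0,\infty)$, then $A(\mu)/\mu$ is non-increasing. So, by \eqref{eq_limits}, when $\ell_0\ge\ell_\infty$ the function $A$ is either linear or not concave. In this case, which includes the setting of \cite{CGIT24,CGIT25}, Proposition~\ref{prop_convex} alone provides the solutions of Theorem~\ref{thm_critical}. Each of them has the least action among the solutions with the same frequency and number of nodes.
\end{Remark}

\end{document}
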